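\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dT}{{\rm d}_T}
\newcommand{\dG}{{\rm d}_T^{\Gamma}}
\newcommand{\db}{\bar\partial}
\newcommand{\id}{{\rm id}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pt}{\smallskip\noindent$\bullet$\ }

\title{Stability of determination of a Riemann surface from finitely many measurements and in all Sobolev norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be an oriented surface of genus $m\ge1$ bounded by a circle, and let $\Lambda$ be its Dirichlet-to-Neumann map. We construct $6m-2$ linear functionals $L_j$ of finite rank such that the Teichm\"uller distance from $M$ to any surface $M'$ with the same genus and boundary is at most $C\sum_j|L_j(\Lambda'-\Lambda)|$, once this sum is small. The number $6m-2$ is optimal: with fewer functionals the best H\"older exponent is $1/2$, and a single functional attains it. In particular, the determination is Lipschitz stable in every norm $H^a\to H^{-b}$, however weak. For the Teichm\"uller distance with the boundary points kept fixed, stability holds if and only if $a+b\le1$ or $\min(a,b)\le-1/2$, and then it is Lipschitz.
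\end{abstract}

\noindent{\bf Key words:} electric impedance tomography of surfaces, Dirichlet-to-Neumann map, Teichm\"uller distance, finitely many measurements, Lipschitz stability.

\section*{Introduction}
\subsubsection*{EIT problem and Teichm\"uller distances}

\pt Fix an oriented circle $\Gamma$ with a length element $dl$. By a {\it surface} we mean a smooth compact connected oriented two-dimensional Riemannian manifold $M$ whose oriented boundary is $(\Gamma,dl)$. Its DN map is $\Lambda f=\partial_\nu u^f|_\Gamma$, where $u^f$ is the harmonic extension of the voltage $f$ and $\nu$ is the outward normal. With the bilinear pairing $\langle f,g\rangle=\int_\Gamma fg\,dl$,
$$\langle\Lambda f,g\rangle=\int_M du^f\wedge *du^g .$$
Objects related to a second surface $M'$ carry a prime. M.~Lassas and G.~Uhlmann \cite{LU} proved that $\Lambda'=\Lambda$ if and only if there is a conformal map $M\to M'$ equal to the identity on $\Gamma$; we then write $M'\sim M$. Another proof, based on the algebra of holomorphic functions, is due to M.~I.~Belishev \cite{B}.

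\pt Let $K(\beta)=\sup(1+|\mu_\beta|)/(1-|\mu_\beta|)$ be the dilatation of an orientation preserving diffeomorphism $\beta:M\to M'$ with Beltrami coefficient $\mu_\beta$. Two distances are in use:
$$\dT(M,M')=\tfrac12\log\inf_\beta K(\beta),\qquad \dG(M,M')=\tfrac12\log\inf_{\beta|_\Gamma=\id}K(\beta).$$
The first is the one defined in \cite{BK}, and it compares the conformal moduli. The second, used in \cite{K1}, also takes into account how the surface is attached to $\Gamma$. Clearly $\dT\le\dG$.

\subsubsection*{Known stability results}

\pt Small handles change $\Lambda$ arbitrarily little \cite{K0}, so the genus of $M'$ has to be restricted. For surfaces of equal genus, M.~I.~Belishev and D.~V.~Korikov \cite{BK}, building on \cite{BK0}, showed that $\dT(M,M')\to0$ as $t=\|\Lambda'-\Lambda\|_{H^1\to L_2}\to0$. Korikov \cite{K1} sharpened this to $\dG(M,M')\le C(M)\,t$ for small $t$, and also treated non-orientable surfaces and data on an arc. He gave optimal estimates in the non-orientable case in \cite{K2}, and recovered the period matrix of the double of $M$ in \cite{K3}.

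These estimates of the Teichm\"uller distance require the DN maps to be close at all frequencies. Lipschitz stability from finitely many measurements is known for coefficients ranging over a bounded finite-dimensional set; see G.~S.~Alberti and M.~Santacesaria \cite{AS}. Our problem is not of that kind. Although the moduli space has finite dimension, $\Lambda'$ also depends on an unknown diffeomorphism of $\Gamma$, on which no a priori bound is imposed.

\subsubsection*{Main results}

\pt A {\it measurement} is a functional $L(A)=\sum_{i=1}^r\langle Af_i,g_i\rangle$ with $f_i,g_i\in C^\infty(\Gamma;\R)$. It extracts one real number from a DN map. For $M$ of genus $m\ge1$, let $Q$ be the space of holomorphic quadratic differentials on $M$ that are real along $\Gamma$, with the norm $\|q\|=\int_M|q|$. Its real dimension is $6m-3$.

\begin{theorem}\label{T1}
Let $M$ have genus $m\ge1$. There are a measurement $L_0$, measurements $L_q$ depending linearly on $q\in Q$, and constants $E_0,C>0$ with the following properties. The number $E=L_0(\Lambda'-\Lambda)$ is nonnegative for every surface $M'$. If $M'$ has genus at most $m$ and $E\le E_0$, then $M'$ has genus $m$ and
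\begin{equation}\label{main}
\dT(M,M')\le C\sqrt E,\qquad
\Big|\dT(M,M')-\max_{\|q\|=1}L_q(\Lambda'-\Lambda)\Big|\le CE .
\end{equation}
In particular, if $L_1,\dots,L_{6m-3}$ correspond to a fixed basis of $Q$, then
\begin{equation}\label{lip}
\dT(M,M')\le C\sum_{j=0}^{6m-3}|L_j(\Lambda'-\Lambda)| .
\end{equation}
\end{theorem}

Thus the norm convergence in \cite{BK} can be replaced by the convergence of one number, and $6m-2$ numbers give a linear rate. Call a finite family $\mathcal L$ of measurements {\it $\alpha$-stable at $M$} if $\dT(M,M')\le C|\mathcal L(\Lambda'-\Lambda)|^\alpha$ for all $M'$ of genus $m$ for which $|\mathcal L(\Lambda'-\Lambda)|$ is small enough. The next theorem shows that neither the number of measurements nor the exponents can be improved, and that the measurements must depend on $M$.

\begin{theorem}\label{T2}
Let $M$ have genus $m\ge1$.

{\rm(a)} If a family of $N$ measurements is $\alpha$-stable at $M$, then $\alpha\le1$. If in addition $N\le6m-3$, then $\alpha\le1/2$.

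{\rm(b)} For every finite family of measurements there are two surfaces of genus $m$, at positive distance $\dT$, on whose DN maps the family takes the same values.
\end{theorem}

\pt Finally, we settle the stability question for both distances in all Sobolev operator norms. The norm of \cite{BK,K1} corresponds to $(a,b)=(1,0)$.

\begin{theorem}\label{T3}
Let $M$ have genus $m\ge0$ and let $a,b\in\R$. For surfaces $M'$ of genus $m$ put $t=\|\Lambda'-\Lambda\|_{H^a(\Gamma)\to H^{-b}(\Gamma)}$.

{\rm(i)} For small $t$ one has $\dT(M,M')\le Ct$.

{\rm(ii)} If $a+b\le1$ or $\min(a,b)\le-1/2$, then $\dG(M,M')\le Ct$ for small $t$. If moreover $m\ge1$, then
$$\dT(M,M')=\max_{\|q\|=1}L_q(\Lambda'-\Lambda)+O(t^2).$$

{\rm(iii)} For all other $(a,b)$ there is a sequence of surfaces $M'$ along which $t\to0$ and $\dG(M,M')\to\infty$.
\end{theorem}

All constants may depend on $M,a,b$, but never on $M'$. We do not consider non-orientable surfaces or partial data.

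\pt As in \cite{BK0,BK}, we embed $M$ holomorphically into $\C^n$. We do not, however, construct a near-conformal diffeomorphism by hand. The measurement $L_0$ is the Douglas functional of the boundary curve, which the holomorphic curve minimizes by Wirtinger's identity. Cutting along short loops, in the spirit of the Douglas--Courant treatment of the Plateau problem \cite{Co}, gives a map from $M'$ to the double of $M$ with small $\db$-energy. This map need not be injective, but the length-area argument behind the Reich--Strebel inequality still applies to it; see \cite{S,G}, and \cite{MS} for the relation of that inequality to minimal surfaces. The resulting first-order term can be measured on $\Gamma$.

\section{Preliminaries}

\subsubsection*{Energy and degree}

\pt For a smooth function $u$ on a surface, with values in $\C$ or $\C^n$, put $\|\db u\|^2=2\int|u_{\bar z}|^2dxdy$, where $z=x+iy$ is a conformal coordinate. The Stokes theorem gives
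\begin{equation}\label{en}
\|du\|^2=i\int_\Gamma u\cdot d\bar u+2\|\db u\|^2 .
\end{equation}
On a closed Riemann surface the same holds without the boundary term.

\pt Unless stated otherwise, $m\ge1$. Let $\hat M\supset M$ be the Schottky double, a closed Riemann surface of genus $2m$ with an anticonformal reflection in $\Gamma$. The elements of $Q$ extend to $\hat M$ by symmetry. Fix $p\in\hat M\setminus M$. Then $X=\hat M\setminus\{p\}$ is a smooth affine curve. We fix a closed algebraic embedding $w=(w_1,\dots,w_n):X\to\C^n$, identify $X$ with its image, and put $\eta=w|_\Gamma$. By the Docquier--Grauert theorem \cite{DG}, there is a holomorphic retraction $\pi$ of a neighbourhood of $X$ in $\C^n$ onto $X$.

Let $S$ be a compact connected oriented two-manifold with $\partial S=\Gamma$, and let $\phi:S\to X$ be continuous with $\phi|_\Gamma=\id$. Since $\phi$ omits $p$, its local degree is $0$ on $\hat M\setminus M$ and hence $1$ on $M\setminus\Gamma$. Its extension by symmetry $\hat\phi:\hat S\to\hat M$ therefore has degree one and is surjective on fundamental groups. Consequently,
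\begin{equation}\label{gen}
{\rm genus}(S)\ge m .
\end{equation}
Surface groups are Hopfian, so in the case of equality $\hat\phi$ is a homotopy equivalence. It is then homotopic to an orientation preserving homeomorphism.

\subsubsection*{Teichm\"uller maps}

We use the following classical facts \cite{E,G}.

\pt Each homotopy class of orientation preserving homeomorphisms $\hat M'\to\hat M$ contains a unique map $T$ of least dilatation $K$, and $T$ is bi-Lipschitz. If $K>1$, there is a holomorphic quadratic differential $q_T$ on $\hat M$, unique up to a positive factor, such that away from its zeros $T$ has the form
\begin{equation}\label{teich}
x+iy\mapsto K^{1/2}x+iK^{-1/2}y
\end{equation}
in a suitable conformal coordinate on $\hat M'$ and the coordinate $\int\sqrt{q_T}$ on $\hat M$.

Suppose that the class contains a map $\hat\phi$ as above. By uniqueness, $T$ commutes with the reflections and $q_T\in Q$. Also $T(M')=M$, since $\Gamma$ is not freely homotopic to its inverse in $\hat M$. We normalize $\|q_T\|=1$; if $K=1$, we let $q_T$ be any unit element of $Q$.

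\pt Choose smooth Beltrami differentials $\mu_1,\dots,\mu_{6m-3}$, compactly supported in $M\setminus\Gamma$, such that the functionals $q\mapsto\Re\int_M\mu_jq$ form a basis of $Q^*$. For small $\tau\in\R^{6m-3}$, let $M_\tau$ be $M$ with the conformal structure given by $\sum\tau_j\mu_j$. Then $\tau$ is a local coordinate on the reduced Teichm\"uller space of $M$. If the above $K$ is close to $1$, there are a small $\tau$ and a conformal diffeomorphism $\kappa:M'\to M_\tau$ whose double is homotopic to $T$, and
\begin{equation}\label{slice}
\tfrac12\log K=\dT(M,M')=\dT(M,M_\tau)\asymp|\tau| .
\end{equation}
In the first equality, ``$\le$'' holds because the mapping class group acts properly discontinuously by isometries. For ``$\ge$'', approximate the Beltrami coefficient of $T^{-1}$ almost everywhere by smooth compactly supported ones of no greater norm, and remove the small error in the moduli using the coordinate $\tau$. The last relation in (\ref{slice}) holds for all small $\tau$.

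\subsubsection*{Boundary parametrizations}

\pt Near $\Gamma$ fix a holomorphic coordinate $\zeta=x+iy$ on $X$, with $x\in\R/2\pi\mathbb Z$ and $|y|\le y_0$, in which $M=\{y\ge0\}$. We take this collar so thin that all $\mu_j$ vanish in it. A change of $dl$ preserves the forms $\langle\Lambda f,g\rangle$ and replaces the Sobolev norms by equivalent ones, so we assume $dl=dx$. A dot denotes $d/dx$. Then $\Lambda=|D|+R$, where $|D|$ is the DN map of the unit disc and $R$ is a symmetric smoothing operator with $R1=0$. Off the diagonal, the kernel of $\Lambda$ is smooth and, by Hopf's lemma, negative.

For an orientation preserving diffeomorphism $h$ of $\Gamma$, let $M_{\tau,h}$ be $M_\tau$ with its boundary point $x$ attached to $h(x)\in\Gamma$. Its DN map satisfies
\begin{equation}\label{rep}
\langle\Lambda_{\tau,h}f,g\rangle=\langle\Lambda_\tau(f\circ h),g\circ h\rangle .
\end{equation}
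The form of $\Lambda_\tau$ depends smoothly on $\tau$, and $\langle\Lambda_\tau f,f\rangle=(1+O(|\tau|))\langle\Lambda f,f\rangle$ for real $f$.

\section{The map $\phi$ and the proof of Theorem \ref{T1}}

\subsection{Construction of $\phi$}

\pt Put
$$L_0(A)=\sum_{k=1}^n\big(\langle A\Re\eta_k,\Re\eta_k\rangle+\langle A\Im\eta_k,\Im\eta_k\rangle\big),$$
and let $w':M'\to\C^n$ be the harmonic extension of $\eta$. Applying (\ref{en}) to $w'$ and to $w|_M$, we get
\begin{equation}\label{E}
E=\|dw'\|^2-\|dw\|^2=2\|\db w'\|^2\ge0 .
\end{equation}

\begin{lemma}\label{Lphi}
If $M'$ has genus at most $m$ and $E$ is small, then $M'$ has genus $m$ and the map $\phi=\pi\circ w'$ is defined on all of $M'$. It takes values in a fixed compact subset of $X$, and
\begin{equation}\label{phi}
\phi|_\Gamma=\id,\qquad\|\db\phi\|^2\le CE,\qquad\|d\phi\|\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $B\subset\C^n$ be a closed ball containing $\eta(\Gamma)$. By the maximum principle, $w'(M')\subset B$. Take finitely many polynomials $p_j$ whose common zero set is $X$, and let $P$ be the polynomial map whose components are all $p_j$ and all $z_kp_j$. Then $P^{-1}(0)=X$, and $dP$ is injective outside $X$. Fix $\delta>0$ such that $Y=\{z\in B:|P(z)|\le3\delta\}$ lies in the domain of $\pi$.

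The function $P\circ w'$ vanishes on $\Gamma$, so (\ref{en}) and (\ref{E}) give
$$\|d(P\circ w')\|^2=2\|\db(P\circ w')\|^2\le CE .$$
Put $\rho=|P\circ w'|$. Where $\rho\ge\delta$, both $|d\rho|$ and $|dw'|$ are at most $C|d(P\circ w')|$. By the coarea formula,
$$\int_\delta^{2\delta}\Big(\int_{\{\rho=s\}}|dw'|\Big)ds=\int_{\{\delta<\rho<2\delta\}}|dw'|\,|d\rho|\le CE .$$
Hence $\rho$ has a regular value $s\in(\delta,2\delta)$ such that the images under $w'$ of the circles forming $\{\rho=s\}$ have total length at most $CE$.

Let $S$ be the component of $\{\rho\le s\}$ containing $\Gamma$. The map $\pi\circ w'$ is defined on $S$ and takes the circles of $\partial S\setminus\Gamma$ to loops of length $O(E)$ in the compact set $\pi(Y)$. For small $E$ these loops are contractible in $X$. So we can cap the circles by discs and extend the map continuously, and (\ref{gen}) gives ${\rm genus}(S)\ge m$. On the other hand, if the components of $\overline{M'\setminus S}$ have genera $m_i$ and $k_i\ge1$ boundary circles, then
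$$m\ge{\rm genus}(M')={\rm genus}(S)+\sum_i(m_i+k_i-1).$$
Therefore $M'$ has genus $m$ and all these components are discs. By the maximum principle, $w'$ maps each disc into the convex hull of the image of its boundary, which has diameter $O(E)$. Thus $\rho\le2\delta+CE\le3\delta$ on $M'$, that is, $w'(M')\subset Y$. Since $\pi$ is holomorphic, (\ref{phi}) follows from (\ref{E}).
\end{proof}

\subsection{The measurements $L_q$}

\pt The differentials $(dw_k)^2$ have no common zero on the affine curve $X$. So each $q\in Q$ can be written on $X$ as $\sum_kH_k(dw_k)^2$ with regular functions $H_k$. The identity
$$H\,(dw_k)^2=dw_k\,d(Hw_k)-\tfrac12\,d(w_k^2)\,dH$$
turns this into a finite sum $q=\sum_jdF_j\,dG_j$ with $F_j,G_j$ holomorphic on $X$. We choose such a representation for each element of a basis of $Q$, extend the choice by linearity, and put
$$L_q(A)=\tfrac14\,\Re\sum_j\langle A(F_j|_\Gamma),G_j|_\Gamma\rangle .$$
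Note that only the real and imaginary parts of $\eta_k$ and $\eta_k^2$ have to be applied as voltages. We compare $L_q$ with the integral
$$\ell(q)=\int_{M'}q(\phi)\,\phi_z\phi_{\bar z}\,dxdy ,$$
whose integrand does not depend on the conformal coordinates on $M'$ and $X$. The following is a variational formula of Rauch type, with a remainder controlled by $E$ alone.

\begin{lemma}\label{LL}
If $q\in Q$ and $\|q\|=1$, then $|\ell(q)|\le C\sqrt E$ and $L_q(\Lambda'-\Lambda)=\Re\,\ell(q)+O(E)$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{phi}) and the Cauchy--Schwarz inequality. Let $F$ and $G$ be holomorphic on $X$. Then $\langle\Lambda F,G\rangle=\int_MdF\wedge*dG=0$. Write $F\circ\phi=u_F+v_F$, where $u_F$ is harmonic on $M'$ and $v_F|_\Gamma=0$. By orthogonality and (\ref{en}),
$$\|dv_F\|^2=\|d(F\circ\phi)\|^2-\|du_F\|^2=2\|\db(F\circ\phi)\|^2-2\|\db u_F\|^2\le CE,$$
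and likewise for $G$. Hence
\begin{align*}
\langle\Lambda'F,G\rangle&=\int_{M'}d(F\circ\phi)\wedge*d(G\circ\phi)-\int_{M'}dv_F\wedge*dv_G\\
&=4\,\ell(dF\,dG)+O(E),
\end{align*}
where we used $du\wedge*dv=2(u_zv_{\bar z}+u_{\bar z}v_z)\,dxdy$. It remains to sum over the pairs $(F_j,G_j)$.
\end{proof}

\subsection{Estimate of the dilatation}

\pt For $q\in Q$ with $\|q\|=1$, write $d\xi=\Re\sqrt q$, and let $\partial_\xi$ be the unit horizontal vector of $q$. Both are defined up to sign. The next lemma is a form of the Dirichlet principle for measured foliations. Since we need it for non-injective maps, a proof is given in Appendix \ref{A1}.

\begin{lemma}\label{Lh}
If $\Psi:\hat M\to\hat M$ is Lipschitz and homotopic to the identity, then $\int_{\hat M}|d\xi(\Psi_*\partial_\xi)|^2\,|q|\ge\int_{\hat M}|q|$.
\end{lemma}

Put $\mathcal D(q)=\int_{M'}|\phi^*d\xi|^2$. If $\omega$ is the composition of $\phi$ with a local branch of $\int\sqrt q$, then
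$$|\nabla\Re\,\omega|^2=|\omega_z+\overline{\omega_{\bar z}}|^2=\big(|\omega_z|^2-|\omega_{\bar z}|^2\big)+2\Re(\omega_z\omega_{\bar z})+2|\omega_{\bar z}|^2 .$$
The first term is the density of the pull-back of the area form $|q|$. Its integral is $1$, because the local degree of $\phi$ is $1$ on $M$ and $0$ elsewhere. By Lemma \ref{LL} and (\ref{phi}),
\begin{equation}\label{D}
\mathcal D(q)=1+2L_q(\Lambda'-\Lambda)+O(E).
\end{equation}

\pt Let $T$ be the Teichm\"uller map homotopic to $\hat\phi$, let $K$ be its dilatation, and put $\Psi=\hat\phi\circ T^{-1}$. Since $\Psi$ commutes with the reflection, Lemma \ref{Lh} gives $\int_M|d\xi(\Psi_*\partial_\xi)|^2|q|\ge1$. Now $\phi=\Psi\circ T$, and composition with $T$ changes Dirichlet integrals by a factor of at most $K$. Hence $\mathcal D(q)\ge K^{-1}$ for every unit $q$. For $q=q_T$, the map (\ref{teich}) preserves area and stretches the horizontal direction by $K^{1/2}$, so $\mathcal D(q_T)\ge K$.

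Let $\lambda=\max_{\|q\|=1}L_q(\Lambda'-\Lambda)$. Applying (\ref{D}) to $q_T$ and to the negative of a maximizer, we obtain
$$2\lambda-CE\le1-K^{-1}\le\log K\le K-1\le2\lambda+CE .$$
By Lemma \ref{LL}, $\lambda\le C\sqrt E$. So $K$ is close to $1$, and (\ref{slice}) gives $\dT(M,M')=\frac12\log K$. This proves (\ref{main}) and Theorem \ref{T1}.

\section{The number of measurements}

Here we prove Theorem \ref{T2}. DN maps are symmetric and annihilate constants. So, given a finite family $\mathcal L$, there are real smooth $f_1,\dots,f_r$ with linearly independent derivatives such that, on DN maps, each member of $\mathcal L$ has the form
\begin{equation}\label{cij}
L(A)=\sum_{i,j}c_{ij}\langle Af_i,f_j\rangle,\qquad c_{ij}=c_{ji}.
\end{equation}

\pt {\it Part} (a). Put $\mathcal F(\tau,h)=\mathcal L(\Lambda_{\tau,h}-\Lambda)\in\R^N$. By (\ref{slice}), $\alpha$-stability implies
\begin{equation}\label{al}
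|\tau|\le C|\mathcal F(\tau,h)|^\alpha
\end{equation}
near $(0,\id)$. Since $\mathcal F(\tau,\id)=O(|\tau|)$, we have $\alpha\le1$.

Suppose that $\alpha>1/2$ and $N\le6m-3$. On the kernel of $\partial_\tau\mathcal F(0,\id)$ one has $\mathcal F(\tau,\id)=O(|\tau|^2)$, so this kernel is trivial by (\ref{al}). Thus $N=6m-3$ and $\partial_\tau\mathcal F(0,\id)$ is invertible. Take $h=\id+s_1v_1+s_2v_2$, where $v_1,v_2$ are smooth and have disjoint supports. For small $s_1,s_2$ the implicit function theorem gives a small $\tau$ with $\mathcal F(\tau,h)=0$, and (\ref{al}) forces $\tau=0$. So $\mathcal F(0,h)=0$ for all small $s_1,s_2$. Applying $\partial_{s_1}\partial_{s_2}$ at zero and using (\ref{rep}), we find for each member (\ref{cij}) of $\mathcal L$ that
$$\sum_{i,j}c_{ij}\langle\Lambda(v_1\dot f_i),v_2\dot f_j\rangle=0 .$$
The kernel of $\Lambda$ has no zeros off the diagonal, and $v_1,v_2$ are arbitrary. Hence $\sum c_{ij}\dot f_i(x_1)\dot f_j(x_2)=0$ for all $x_1,x_2$, and all $c_{ij}$ vanish. Then $\mathcal F\equiv0$, which contradicts (\ref{al}).

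\pt {\it Part} (b). The symmetric matrix $\mathcal A(\tau,h)$ with entries $\langle\Lambda_\tau(f_i\circ h),f_j\circ h\rangle$ is defined for every smooth map $h:\Gamma\to\Gamma$. Choose points $x_1,\dots,x_r$ for which the matrix $(\dot f_i(x_k))$ is invertible. Let $h_0$ be a smooth nondecreasing map of degree one that takes each value $x_k$ on a whole interval $I_k$.

We claim that $\partial_h\mathcal A(0,h_0)$ maps onto the symmetric matrices. If a symmetric matrix $(c_{ij})$ is orthogonal to its range, then
$$\sum_{i,j}c_{ij}\,(\dot f_i\circ h_0)\,\Lambda(f_j\circ h_0)=0\quad\text{on }\Gamma .$$
Put $g_k=\sum_{i,j}c_{ij}\dot f_i(x_k)f_j$. On $I_k$, the function $g_k\circ h_0$ is constant and $\Lambda(g_k\circ h_0)=0$. By uniqueness in the Cauchy problem, $g_k\circ h_0$ is constant on $\Gamma$, and hence so is $g_k$. As this holds for all $k$, all $c_{ij}$ vanish, which proves the claim.

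Surjectivity is attained on a finite-dimensional space of variations, so it persists at the diffeomorphism $h_1=(1-\varepsilon)h_0+\varepsilon\,\id$ for small $\varepsilon>0$. By the implicit function theorem, for each small $\tau\ne0$ there is a diffeomorphism $h$ with $\mathcal A(\tau,h)=\mathcal A(0,h_1)$. Then $\mathcal L$ takes the same values on $M_{\tau,h}$ and $M_{0,h_1}$, while their distance is positive by (\ref{slice}). Theorem \ref{T2} is proved.

\section{The distance with fixed boundary}

Part (i) of Theorem \ref{T3} follows from (\ref{lip}) for $m\ge1$, and it is trivial for $m=0$. We turn to (ii). Since $\Lambda'-\Lambda$ is symmetric, $a$ and $b$ can be interchanged. If $a+b\le1$, interpolation then gives
\begin{equation}\tag{A}
\|\Lambda'-\Lambda\|_{H^{1/2}\to H^{-1/2}}\le Ct .
\end{equation}
If $\min(a,b)\le-1/2$, then
\begin{equation}\tag{B}
\|(\Lambda'-\Lambda)f\|_{H^{1/2}}\le C_f\,t\qquad\text{for every smooth }f .
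\end{equation}
In both cases $\|(\Lambda'-\Lambda)f\|_{H^{-1/2}}\le C_f\,t$. We assume that $t$ is small.

\subsection{The boundary displacement}

\pt The next lemma uses the finite-dimensional obstruction to holomorphic extension, which also underlies \cite{B,BK0}. Together with (\ref{main}), it gives the asymptotic formula in (ii).

\begin{lemma}\label{Lt2}
Let $m\ge1$. Under {\rm(A)} or {\rm(B)}, $E\le Ct^2$.
\end{lemma}

\begin{proof}
For a closed $1$-form $\theta$ on $M'$, let $J\theta$ be a primitive of $\theta|_\Gamma$. The intersection form on $H^1(M';\C)\cong\C^{2m}$ is nondegenerate and is given by
$$[\theta]\cdot[\vartheta]=\int_{M'}\theta\wedge\vartheta-\int_\Gamma(J\theta)\,\vartheta .$$
The first integral vanishes if both forms have type $(0,1)$. The second is bounded by a constant times the product of the $H^{-1/2}$ norms of the traces. If $u$ is the harmonic extension of $f$ to $M'$, then $\db u$ is closed and has the trace $\frac12(\dot f-i\Lambda'f)\,dx$. The same statements hold on $M$.

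Holomorphic $1$-forms on $X$ can have arbitrary periods (the Behnke--Stein theorem \cite[\S28]{F}). Taking purely imaginary periods, we find real smooth $g_1,\dots,g_{2m}$ such that the forms $\theta_i=\db u^{g_i}$ give a basis of $H^1(M;\C)$. The corresponding forms $\theta_i'$ on $M'$ satisfy $[\theta_i']\cdot[\theta_j']=[\theta_i]\cdot[\theta_j]+O(t)$, so they give a basis of $H^1(M';\C)$. Also $[\overline{\theta_i'}]=-[\theta_i']$, since $g_i$ is real.

The trace of $\theta=\db w_k'$ is $-\frac i2(\Lambda'-\Lambda)\eta_k\,dx$, which is $O(t)$ in $H^{-1/2}$. Hence $[\theta]\cdot[\theta_j']=O(t)$, and $[\theta]=\sum c_i[\theta_i']$ with $c_i=O(t)$. Therefore
$$\|\theta\|^2=\Big|\int_{M'}\theta\wedge\bar\theta\Big|\le\big|[\theta]\cdot[\bar\theta]\big|+\Big|\int_\Gamma(J\theta)\,\bar\theta\Big|\le Ct^2 .$$
It remains to use (\ref{E}).
\end{proof}

\pt If $V(x,z)$ is smooth and $V(x,0)=0$, then
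\begin{equation}\label{comp}
\|V(\cdot,v(\cdot))\|_{H^{1/2}(\Gamma)}\le C\|V\|_{C^2}\|v\|_{H^{1/2}(\Gamma)} .
\end{equation}
Indeed, the increment of $V(\cdot,v(\cdot))$ between $x_1$ and $x_2$ is at most $C\|V\|_{C^2}(|v(x_1)-v(x_2)|+|x_1-x_2||v(x_2)|)$, and one inserts this into the Gagliardo seminorm.

\begin{lemma}\label{Lv}
Let $m\ge1$ and let $E$ be small. Then $M'\sim M_{\tau,h}$ with $h=\id+v$, where
$$|\tau|+\|v\|_{H^{1/2}}\le C\sqrt E,\qquad\|v\|_{L_\infty}\le CE^{1/3}.$$
\end{lemma}

\begin{proof}
Take $\tau$ and $\kappa$ as in (\ref{slice}) for the homotopy class of $\hat\phi$, and put $h=\kappa^{-1}|_\Gamma$. Then $M'\sim M_{\tau,h}$ and $|\tau|\le C\sqrt E$. The map $\Psi=\hat\phi\circ\hat\kappa^{-1}:\hat M\to\hat M$ is homotopic to the identity and equals $h$ on $\Gamma$. By (\ref{phi}), in the original conformal structure of $\hat M$ it satisfies $\|\db\Psi\|\le C(\sqrt E+|\tau|)\le C\sqrt E$.

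Let $A$ be the Abel--Jacobi embedding of $\hat M$ into its Jacobian. The map $A\circ\Psi-A$ is null-homotopic, so it lifts to a function $\beta:\hat M\to\C^{2m}$. We have $\|d\beta\|^2=2\|\db\beta\|^2\le CE$. If $c$ is the mean value of $\beta$, then $\|\beta-c\|_{H^1}\le C\sqrt E$, and therefore
$$\Delta(c):=\int_{\hat M}{\rm dist}\big(A(\cdot)+c,\,A(\hat M)\big)\le C\sqrt E .$$
The function $\Delta$ is continuous on the Jacobian and vanishes only at $0$. Indeed, a translation preserving $A(\hat M)$ induces an automorphism of $\hat M$ that acts trivially on cohomology, and this automorphism has a fixed point by the Lefschetz theorem. Near $0$ we have $\Delta(c)=\int_{\hat M}|c^\perp|+O(|c|^2)$, where $c^\perp$ is the component of $c$ normal to the curve. This integral is a norm in $c$, because the tangent line to $A(\hat M)$ is not constant. So, after changing the lift, $|c|\le C\sqrt E$. By the trace theorem, $\|\beta\|_{H^{1/2}(\Gamma)}\le C\sqrt E$.

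Since $A$ is an embedding, ${\rm dist}(v,2\pi\mathbb Z)\le C|\beta|$ on $\Gamma$, so this distance is $O(\sqrt E)$ in $L_2$. The function $v$ is periodic and $\dot v\ge-1$. Hence the preimage of any interval $I$ contained in its range has measure at least $|I|$. It follows that $\|v\|_{L_\infty}\le CE^{1/3}$ for a suitable lift of $h$. Then $\beta(x)$ is the small vector $A(x+v(x))-A(x)$, and $v(x)=V(x,\beta(x))$ for a fixed smooth $V$ with $V(x,0)=0$. Now apply (\ref{comp}).
\end{proof}

For $m=0$ we take for $M$ the unit disc, with $w=e^{i\zeta}$, $R=0$ and $\tau=0$. Then $M'\sim M_{0,h}$, where $h$ may be precomposed with any M\"obius automorphism of the disc.

\subsection{Quasiconformal extension of $h$}

\pt We use the standard distortion estimate \cite{AIM}:
\begin{itemize}
\item[(D)] a $(1+\varepsilon)$-quasiconformal homeomorphism of the Riemann sphere that fixes three given points is within $O(\varepsilon)$ of the identity in the spherical metric.
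\end{itemize}
The following lemma, proved in Appendix \ref{A2}, reduces (ii) to a local problem.

\begin{lemma}\label{Lext}
Fix a small $r>0$. Suppose that for every $x_0\in\R$ there is a continuous map $\psi\in H^1$ of the half-disc $\{|\zeta-x_0|<r,\ y\ge0\}$ into $\C$ that is $(1+\varepsilon)$-quasiregular, equals $h$ for $y=0$, and satisfies $\|\psi-\id\|_{L_2}\le\varepsilon$. If $\varepsilon$ and $\tau$ are small, then $\dG(M,M_{\tau,h})\le C(\varepsilon+|\tau|)$.
\end{lemma}

By Lemmas \ref{Lt2} and \ref{Lv}, for $m\ge1$ we have $|\tau|+\|v\|_{H^{1/2}}\le Ct$, and $\|v\|_{L_\infty}\to0$ as $t\to0$. It remains to construct $\psi$ with $\varepsilon=O(t)$.

\pt {\it Case} (A). For real $f$ put $\mathcal N(f)=\langle|D|f,f\rangle\asymp\langle\Lambda f,f\rangle$ and $\tilde f=f\circ h$. By (A) and (\ref{rep}),
$$\langle\Lambda\tilde f,\tilde f\rangle=(1+O(t))\langle\Lambda f,f\rangle ,$$
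and in particular $\mathcal N(\tilde f)\asymp\mathcal N(f)$. If $m\ge1$ and $g$ is smooth, (\ref{comp}) yields
$$\Big|\int_\Gamma(\tilde f-f)\,dg\Big|=\Big|\int_\Gamma\tilde f\,d(g-g\circ h)\Big|\le Ct\,\mathcal N(f)^{1/2}\|g\|_{C^2}.$$
Choosing $\dot g=R(\tilde f+f)$, we get $|\langle R\tilde f,\tilde f\rangle-\langle Rf,f\rangle|\le Ct\,\mathcal N(f)$. For $m=0$ this is trivial. Thus in all cases
$$\mathcal N(f\circ h)=(1+O(t))\,\mathcal N(f).$$

The modulus of the disc with four marked boundary points is the infimum of $\mathcal N(f)$ over all $f$ equal to $0$ and $1$ on two opposite arcs. So $h$, viewed as a map of the unit circle, changes these moduli by a factor $1+O(t)$. Pass to the half-plane by M\"obius maps so that $h(\infty)=\infty$. The quadruples $(x-s,x,x+s,\infty)$ then show that $h$ is $\varrho$-quasisymmetric with $\varrho=1+O(t)$. By the Beurling--Ahlfors theorem \cite{BA}, $h$ has a $\varrho^2$-quasiconformal extension to the disc.

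Write this extension as $\psi_1\circ\sigma$, where $\sigma$ is a M\"obius map and $\psi_1$ fixes $1,i,-1$. By reflection and (D), $\psi_1=\id+O(t)$. If $m=0$, we may assume $\sigma=\id$. If $m\ge1$, then on the circle $\sigma$ is uniformly close to the identity and $O(t)$-close to it in $L_2$. As the M\"obius group is finite-dimensional, $\sigma=\id+O(t)$. Written in the coordinate $\zeta$, the map $\psi_1\circ\sigma$ is the required $\psi$.

\pt {\it Case} (B). Given $x_0$, choose $F=cw_k$ with $F_\zeta(x_0)=1$ and $|c|\le C$. Put $f=\Re F|_\Gamma$, and let $Z$ be the primitive of $(\Lambda'-\Lambda)f$ with mean zero. Then $Z$ is real and $\|\dot Z\|_{BMO}\le C\|\dot Z\|_{H^{1/2}}\le Ct$. So $|Z|\le Ct$, and on each interval $I$ the function $Z$ differs from a real affine function by at most $Ct|I|$.

In the collar of $M_{\tau,h}$, the harmonic extension of $f$ is the real part of a holomorphic function $G$ with boundary values
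\begin{equation}\label{G}
G(x)=(F+iZ)(h(x)).
\end{equation}
We claim that on $\{0\le y\le y_0/2\}$
\begin{equation}\label{GF}
\|G-F\|_{L_2}\le Ct,\qquad\sup|G-F|\to0\quad(t\to0).
\end{equation}

Let $m\ge1$. The harmonic extensions of $f\circ h$ to $M_\tau$ and of $f$ to $M$ differ in $H^1(M)$ by at most $C(|\tau|+\|f\circ h-f\|_{H^{1/2}})\le Ct$. So $d(G-F)$ is $O(t)$ in $L_2$ of the collar. By (\ref{G}), the boundary values of $G-F$ are $O(t)$ in $L_2$ and uniformly small. This gives the first part of (\ref{GF}). The second follows from interior estimates on $y=y_0/2$ and the maximum principle.

Let $m=0$. Then $G$ is holomorphic in the whole disc. The function $G_1$ that corresponds to $F=w$ equals $e^{ih}+O(t)$ on the circle, so it has exactly one zero. Normalize $h$ by a M\"obius map so that $G_1=we^{U}$, with $U$ holomorphic and $U(0)$ real. On the circle $\Re U=O(t)$, whence $\|\Im U\|_{L_2}=O(t)$ and $\|v\|_{L_2}=O(t)$ for $v=h-\id$. Since $\dot v\ge-1$, also $\|v\|_{L_\infty}\to0$. For each of our $F$, the boundary values of $G-F$ are again $O(t)$ in $L_2$ and uniformly small, and (\ref{GF}) follows.

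\pt To finish Case (B), we use the linear Beurling--Ahlfors operator
$$\mathcal Bg(x+iy)=\int_{-1}^1g(x+sy)\,\big(\tfrac12+i\,{\rm sgn}\,s\big)\,ds .$$
It extends a smooth $g$ to a smooth function on $\C$, takes $c_0+c_1x$ to $c_0+c_1\zeta$, and satisfies
\begin{equation}\label{BA}
|d\,\mathcal Bg(x+iy)|\le C|y|^{-1}\sup_{|s|\le|y|}|g(x+s)| .
\end{equation}
Subtracting affine functions from $Z$, we see that $\Im(\mathcal BZ)_\zeta=O(t)$ and $(\mathcal BZ)_{\bar\zeta}=O(t)$. Fix $r<y_0/4$, independent of $x_0$, such that $|F_\zeta-1|\le1/4$ on $\Omega=\{|\zeta-x_0|<2r\}$. On $\Omega$ the map $\Theta=F+i\,\mathcal BZ$ satisfies
$$\Theta=F+O(t),\qquad\Theta_{\bar\zeta}=O(t),\qquad\Re\,\Theta_\zeta-|\Theta_{\bar\zeta}|\ge\tfrac12 .$$
Integration along segments gives $|\Theta(\zeta_1)-\Theta(\zeta_2)|\ge\frac12|\zeta_1-\zeta_2|$. So $\Theta$ is injective and $(1+O(t))$-quasiconformal, and $\Theta(\Omega)$ contains a fixed neighbourhood of $F(\{|\zeta-x_0|\le r\})$. By (\ref{GF}), the map $\psi=\Theta^{-1}\circ G$ is defined on the half-disc of radius $r$. It is $(1+O(t))$-quasiregular, it equals $h$ on the real axis by (\ref{G}), and
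$$|\psi-\id|\le2|G-\Theta|\le2|G-F|+Ct .$$
So Lemma \ref{Lext} applies with $\varepsilon=O(t)$, and (ii) is proved. Note that Case (B) used only finitely many voltages, namely $\Re\eta_k$, $\Im\eta_k$ and $g_1,\dots,g_{2m}$.

\subsection{The remaining norms}

\pt Let $a+b>1$ and $a,b>-1/2$. Choose $s_0\in(-1/2,3/2)$ with $s_0<a$ and $1-s_0<b$. Let $h_1$ be a diffeomorphism of $\R$ equal to the identity outside $[-1,1]$. Put $h_\varepsilon(x)=\varepsilon h_1(x/\varepsilon)$ for $|x|\le\pi$, and $U_\varepsilon f=f\circ h_\varepsilon$.

For each $s\in(-1/2,3/2)$, the operators $U_\varepsilon$ are bounded in $H^s(\Gamma)$ uniformly in $\varepsilon$. For $0\le s\le1$ this holds because the $h_\varepsilon$ are uniformly bi-Lipschitz. The other $s$ follow by differentiation and duality: the derivatives of $h_\varepsilon^{\pm1}$ have uniformly bounded variation, so they are uniformly bounded multipliers in $H^\theta$ for $0\le\theta<1/2$. Since $U_\varepsilon f\to f$ in $L_2$ for smooth $f$, interpolation and density show that $U_\varepsilon$ tends to the identity strongly in each of these $H^s$. By compactness of the embeddings, it does so in the operator norms $H^a\to H^{s_0}$ and $H^b\to H^{1-s_0}$. The form of $\Lambda$ is bounded on $H^{s_0}\times H^{1-s_0}$, so (\ref{rep}) gives
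$$\|\Lambda_{0,h_\varepsilon}-\Lambda\|_{H^a\to H^{-b}}\to0\qquad(\varepsilon\to0).$$

On the other hand, a $K$-quasiconformal map $M\to M'$ that fixes $\Gamma$ pointwise forces $\langle\Lambda'f,f\rangle\le K\langle\Lambda f,f\rangle$ for real $f$. Take $f=f_1(x/\varepsilon)$ with a nonzero $f_1\in C_0^\infty(-1,1)$. By scaling,
$$\liminf_{\varepsilon\to0}\dG(M,M_{0,h_\varepsilon})\ge\log\frac{[f_1\circ h_1]_{1/2}}{[f_1]_{1/2}},$$
where $[\,\cdot\,]_{1/2}$ is the Gagliardo seminorm on $\R$. We can choose $h_1$ so that $f_1\circ h_1$ approximates a nonzero multiple of the indicator of an interval. By Fatou's lemma, the right-hand side is then as large as we please. A diagonal sequence proves (iii) and completes the proof of Theorem \ref{T3}.

\appendix

\section{Proof of Lemma \ref{Lh}}\label{A1}

A horizontal segment $\gamma$ of $q$ that avoids the zeros minimizes $\int|d\xi|$ among the paths homotopic to it with fixed ends \cite[\S24]{S}. The reason is that, in the universal cover, each regular vertical trajectory meeting the lift of $\gamma$ meets it once and separates its ends.

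Join the identity to $\Psi$ by a geodesic homotopy in the hyperbolic metric. Its tracks have $|q|^{1/2}$-length at most some $c<\infty$. Put $S=|d\xi(\Psi_*\partial_\xi)|$. For almost every horizontal segment $\gamma$ of length $l$,
$$\int_\gamma S\,|d\xi|=\int_{\Psi\circ\gamma}|d\xi|\ge l-2c .$$
The horizontal flow on the set of unit horizontal vectors is defined for all times off a null set, and it preserves the measure induced by $|q|$. Averaging over the initial vector of $\gamma$ gives $l\int_{\hat M}S|q|\ge(l-2c)\int_{\hat M}|q|$. Now let $l\to\infty$ and apply the Cauchy--Schwarz inequality.

\section{Proof of Lemma \ref{Lext}}\label{A2}

Let $\Omega_s$ be the disc of radius $sr$ centred at $x_0$. Extend $\psi$ by reflection to a quasiregular map of $\Omega_1$. By the Stoilow factorization \cite{AIM}, $\psi=\chi\circ\psi_0$, where $\chi$ is holomorphic and $\psi_0$ is a $(1+\varepsilon)$-quasiconformal homeomorphism of $\C$ fixing $x_0$ and $x_0+1$. By (D), $\psi_0=\id+O(\varepsilon)$ on $\Omega_1$.

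The map $\psi-\psi_0=(\chi-\id)\circ\psi_0$ is quasiregular and is $O(\varepsilon)$ in $L_2(\Omega_1)$. Its components solve a uniformly elliptic equation in divergence form, so it is $O(\varepsilon)$ uniformly on $\Omega_{3/4}$. Hence $\chi_\zeta=1+O(\varepsilon)$ on $\Omega_{1/2}$. Apply (D) also to the map $s\mapsto(\psi_0(x_0+sy)-\psi_0(x_0))/(\psi_0(x_0+y)-\psi_0(x_0))$. As $x_0$ is arbitrary, we obtain
$$h(x)=x+O(\varepsilon),\qquad\frac{h(x+sy)-h(x)}{h(x+y)-h(x)}=s+O(\varepsilon)$$
for all $x$, $|s|\le1$ and $0<y\le r/4$.

By the second relation and (\ref{BA}), the differential of $\mathcal Bh$ for $0\le y\le r/4$ is a positive multiple of a matrix $I+O(\varepsilon)$. By the first, $\mathcal Bh=\id+O(\varepsilon)$ in $C^1$ for $r/8\le y\le r/4$. Also $\mathcal Bh-\id$ is $2\pi$-periodic, and $\Im\,\mathcal Bh>0$ for $y>0$. Interpolate between $\mathcal Bh$ and the identity in the strip $r/8\le y\le r/4$ by a fixed cut-off function of $y$. The result is a proper local diffeomorphism of the half-cylinder $\{y\ge0\}$ with dilatation $1+O(\varepsilon)$. It equals $h$ for $y=0$ and the identity for $y\ge r/4$, so it is a diffeomorphism. Extended by the identity, it gives a diffeomorphism $M_{\tau,h}\to M$ that fixes $\Gamma$ pointwise and has dilatation $1+O(\varepsilon+|\tau|)$.

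\end{document}
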